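\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\etal}{{\em et al.~}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Light Spanners in Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{Steiner $(1+\eps)$-spanner} is a network that preserves the distances between given terminals up to a factor $1+\eps$. A \emph{banyan} does the same for the shortest tree on every subset of the terminals. The \emph{lightness} of either is its total length divided by that of a minimum spanning tree. Kisfaludi-Bak, Odak, Singh and van Wordragen asked whether hyperbolic space $\HH^d$ has Steiner spanners of lightness polynomial in $1/\eps$, and whether it has light banyans. We answer both questions affirmatively, for every fixed $d\ge2$.

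We consider three problems:
(1) spanning an arbitrary set of terminals;
(2) spanning terminals that are pairwise at least one unit apart;
(3) building a banyan.

Our results are:
(1) the optimal lightness in $\HH^d$ is the same as in $\RR^d$, up to constant factors in the lightness and in $\eps$, and in particular it is $\Theta(1/\eps)$ in the hyperbolic plane;
(2) for terminals at least one unit apart it drops to $\eps^{-(d-1)/2}$, which is tight up to logarithmic factors;
(3) any $n$ terminals have a banyan with lightness $\eps^{-O(1)}$ and $\eps^{-O(1)}n$ edges.
\end{abstract}

\section{Introduction}

A \emph{network} in Euclidean space $\RR^d$ or hyperbolic space $\HH^d$ is a finite graph whose vertices are points and whose edges are geodesic segments. Its \emph{weight} is the total length of its edges. Edges may cross, but a path can pass from one edge to another only at a vertex. Given a finite set $P$ of \emph{terminals}, a \emph{Steiner $(1+\eps)$-spanner} is a network that joins any two terminals by a path at most $1+\eps$ times as long as their distance. Vertices outside $P$ are \emph{Steiner points}. The \emph{lightness} of the network is its weight divided by the weight of a minimum spanning tree of $P$.

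Rao and Smith~\cite{RS} introduced a stronger notion. A \emph{$(1+\eps)$-banyan} is a network that contains, for every $X\subseteq P$, a tree connecting $X$ whose weight is at most $1+\eps$ times that of a shortest network connecting $X$. In $\RR^d$, spanners and banyans exist with lightness depending only on $\eps$ and $d$. This fact is used in fast approximation schemes for the travelling salesman and Steiner tree problems~\cite{RS,KNW}.

The Euclidean proofs rely on covering a ball by a bounded number of balls of half its radius, which is impossible for large balls in $\HH^d$. Without Steiner points the conclusion fails as well: $n$ points spaced evenly on a very large circle are almost equidistant, so all $\binom n2$ edges are needed. With Steiner points a linear number of edges suffices~\cite{KW24}, but this says nothing about weight. Kisfaludi-Bak, Odak, Singh and van Wordragen~\cite[Section~6]{KOSW} identify the lack of light spanners as the reason why their hyperbolic approximation schemes are slower than the Euclidean ones. They ask whether $\HH^d$ has Steiner spanners of lightness polynomial in $1/\eps$, and whether it has light banyans.

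We show that it has both. Our construction shares some features with the linear-size self-approaching Steiner network of Alamdari \etal\cite{ACGLP}. They sort the pairs of terminals by direction, give each terminal monotone paths to the corners of the quadtree cells around it, link the corners of well-separated cells, and compress long chains of cells. Nothing is lost at the joints, because monotone paths in a common direction concatenate to a monotone path. Like them, we sort pairs by direction, here specified to within $\sqrt\eps$, and route them through shared links. The work lies in bounding the total weight of the links, since a cell of $\HH^d$ has exponentially many cells within a given distance.

Our first step is to show that the convex hull of the terminals is small. It can be covered by a number of unit balls that is linear in the weight of the minimum spanning tree, and in all but $O(n\log(1/\eps))$ of these balls it is essentially a single segment. Section~\ref{sec:hull} gives the proof.

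The main result is that negative curvature does not change the optimal lightness of Steiner spanners: every Euclidean bound carries over to $\HH^d$, and conversely. With the published Euclidean bounds, this gives the tight bound $\Theta(1/\eps)$ for $d=2$. For $d\geq3$ it gives $\tilde O(\eps^{-(d+1)/2})$ and $\Omega(\eps^{-d/2})$, where $\tilde O$ hides powers of $\log(1/\eps)$. The gap for $d\ge 3$ comes entirely from the Euclidean bounds, as the part of our network that serves distant pairs has lightness $O(\eps^{-d/2})$. See Section~\ref{sec:spanner}.

Hyperbolic space has a natural unit of length, so we can also ask what happens when no two terminals are close. If they are at least one unit apart, the optimal lightness is $\eps^{-(d-1)/2}$ up to logarithmic factors, which is less than the Euclidean lower bound. We prove this in Section~\ref{sec:separated}.

Lastly, in Section~\ref{sec:banyan} we construct banyans whose lightness and number of edges per terminal are both polynomial in $1/\eps$. All of our results concern existence; we do not analyse running times.

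\section{Background}

Light Euclidean spanners have a long history, and we quote only the bounds that we use. Le and Solomon~\cite{LS19} showed that the greedy $(1+\eps)$-spanner of $n$ points in $\RR^d$, which has no Steiner points and $O(n\eps^{1-d})$ edges, has lightness $O(\eps^{-d}\log(1/\eps))$. With Steiner points, Bhore and T\'oth~\cite{BT} obtained lightness $O(1/\eps)$ in the plane, and Le and Solomon~\cite{LS21} obtained $\tilde O(\eps^{-(d+1)/2})$ for $d\ge3$. For every $d\geq2$ some point sets require lightness $\Omega(\eps^{-d/2})$~\cite{BT}. For fixed $d$, the banyans of Rao and Smith~\cite{RS} have lightness $\eps^{-O(1)}$ and $\eps^{-O(1)}n$ edges. Light spanners also exist in doubling metrics~\cite{BLW}, a class that does not include $\HH^d$.

Work on hyperbolic spanners has concentrated on the number of edges. Krauthgamer and Lee~\cite{KL} gave spanners with additive error, and an approximation scheme for the travelling salesman problem. Kisfaludi-Bak and van Wordragen developed a hyperbolic quadtree and used it to build Steiner $(1+\eps)$-spanners of linear size~\cite{KW24}. They later reduced the size to $\tilde O(n\eps^{(1-d)/2})$~\cite{KW25}, and studied sparse spanners on hyperbolic surfaces~\cite{KW26}.

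The case $d=2$ is special. Subdividing the complete network at its crossings gives a planar graph, so Klein's subset spanner~\cite{Klein} already yields lightness polynomial in $1/\eps$. Our contribution there is the tight bound. For $d\ge3$ we know of no earlier lightness bound that is independent of the point set.

Several of our tools have relatives elsewhere. Viewing the upper half-space as a quadtree on its boundary is the approach of~\cite{KL,KW24}. Benjamini and Eldan~\cite{BE} proved that the convex hull of $n$ points in $\HH^d$ has volume $O(n)$, and Lemma~\ref{lem:hull} is in the same spirit. Lemma~\ref{lem:pairs} is a discrete form of a classical estimate connected with the Kunze--Stein phenomenon~\cite{Herz}. The trees in Lemma~\ref{lem:funnel} are a version of Solomon's Steiner shallow-light trees~\cite{Sol}. Such trees were used to reach clusters of terminals by Le and Solomon~\cite{LS20}, and were extended to all dimensions by Frost, Kokado and T\'oth~\cite{FKT}.

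\section{Preliminaries}

The dimension $d\ge2$ is fixed, and all implied constants depend only on $d$. We assume throughout that $\eps$ is smaller than a suitable constant depending on $d$. The curvature is $-1$. We write $D(p,q)$ for hyperbolic distance, $B(c,r)$ for a closed hyperbolic ball, and $|\cdot|$ for the Euclidean norm in a model. A \emph{line} is a complete geodesic. The set $P$ has $n\geq2$ points, and $W$ is the weight of its minimum spanning tree.

A set is \emph{$r$-separated} if its points are pairwise at distance at least $r$. We fix a maximal $1$-separated subset $\CC$ of $\HH^d$ and call its points \emph{centers}. Every point is within distance $1$ of a center, and a ball of radius $O(1)$ contains $O(1)$ centers. If $r\le1$ and $P$ has diameter at least $1$, then an $r$-separated subset of $P$ has $O(W/r)$ points, since the spanning tree has length at least $r/2$ within distance $r/2$ of each of them.

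We use two standard consequences of nonpositive curvature~\cite{BH}. Nearest-point projection onto a closed convex set does not increase distances. If the endpoints of one segment are within distance $r$ of the corresponding endpoints of another, then every point of the first is within $r$ of the second.

In the \emph{half-space model} a point is $z=(x(z),y(z))\in\RR^{d-1}\times(0,\infty)$, and we put $\bar z=(x(z),0)$. The length element is $|dz|/y$, the volume element is $y^{-d}\,dx\,dy$, and
\[
\cosh D(z,z')=1+\frac{|z-z'|^2}{2y(z)y(z')}.
\]
A Euclidean sphere centered on $\{y=0\}$ is a hyperbolic hyperplane, so both of its sides are convex.

The \emph{Klein chart at $c$} identifies $\HH^d$ with the open unit ball so that $c$ is the origin and geodesics are straight. At distance $s$ from $c$, the hyperbolic length element lies between $\cosh s$ and $\cosh^2s$ times the Euclidean one. Thus the chart distorts distances in $B(c,r)$ by a factor of at most $\cosh^2r$. Also, a ball of radius $r=O(1)$ that contains a point at distance at least $s$ from $c$ has Euclidean diameter $O(re^{-s})$.

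For a path that barely backtracks, the chart preserves much more than this distortion bound suggests. Define the \emph{excess} of a path to be its length minus the distance between its endpoints.

\begin{lemma}\label{lem:crofton}
If a polygonal path lies in $B(c,r)$ with $r=O(1)$, then its hyperbolic excess is at most a constant times its Euclidean excess in the Klein chart at $c$.
\end{lemma}
\begin{proof}
Write hyperplanes as $\{z:\langle z,u\rangle=t\}$ with $|u|=1$. By the Crofton formulas~\cite{San}, the length of a segment is a constant times the measure of the hyperplanes that meet it. The measure is $dt\,du$ for Euclidean length and $(1-t^2)^{-(d+1)/2}\,dt\,du$ for hyperbolic length. For each hyperplane, count the edges of the path that it meets, and subtract $1$ if it separates the endpoints. This number is nonnegative, and it is zero when $|t|>\tanh r$. The two excesses are constant multiples of its integrals against the two measures, and for $|t|\le\tanh r$ the densities differ by a bounded factor.
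\end{proof}

Moving the points of a straight path has only a second-order effect on its length.

\begin{lemma}\label{lem:snap}
Let $f_0,\dots,f_m$ lie in this order on a line, with consecutive points at least $1$ apart. Let $w_0=f_0$, $w_m=f_m$, and $D(w_i,f_i)\le\eta\le1/4$ for all $i$. Then $\sum_i D(w_{i-1},w_i)\le D(f_0,f_m)+O(m\eta^2)$.
\end{lemma}
\begin{proof}
The projections of the $w_i$ onto the line are in the same order, and their gaps $\tau_i\geq1/2$ sum to $D(f_0,f_m)$. In coordinates based on the line, the distance formula gives
\[
\cosh D(w_{i-1},w_i)\le\cosh^2\eta\,\cosh\tau_i+\sinh^2\eta=(1+O(\eta^2))\cosh\tau_i .
\]
By convexity of $\cosh$, it follows that $D(w_{i-1},w_i)-\tau_i=O(\eta^2\coth\tau_i)=O(\eta^2)$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\rho\le1$ and $r=O(\rho)$. As $c$ ranges over a $\rho$-separated subset of $\HH^d$, the minimum spanning trees of the sets $P\cap B(c,r)$ have total weight $O(W)$.
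\end{lemma}
\begin{proof}
Let $T$ be a minimum spanning tree of $P$, and let $T_c$ be its part inside $B(c,2r)$. Unless $T_c=T$, each component of $T_c$ that meets $B(c,r)$ has length at least $r$, and we can join it to $c$ by a segment of length at most $r$. In either case $P\cap B(c,r)$ is connected by a network of at most twice the length of $T_c$, and hence by a spanning tree of at most four times that length. Each point of $T$ belongs to $O(1)$ of the sets $T_c$.
\end{proof}

A ball of radius $r$ contains about $e^{(d-1)r}$ centers. The next lemma shows that within any finite set of centers, the average number of neighbors is only about the square root of this.

\begin{lemma}\label{lem:pairs}
If $g,h\colon\CC\to[0,\infty)$ have finite support and $r\ge1$, then
\[
\sum_{D(a,b)\le r}\sqrt{g(a)h(b)}=O\bigl(re^{(d-1)r/2}\bigr)\Bigl(\sum_ag(a)\sum_bh(b)\Bigr)^{1/2}.
\]
\end{lemma}
\begin{proof}
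Use the half-space model and put $\kappa=(d-1)/2$. We claim that for each center $a$,
\begin{equation}\label{eq:schur}
\sum_{b\in\CC\cap B(a,r)}\bigl(y(b)/y(a)\bigr)^\kappa=O(re^{\kappa r}).
\end{equation}
After translating and scaling we may assume $a=(0,1)$. The balls $B(b,1/2)$ have disjoint interiors, and $y$ varies by a bounded factor on each. So the sum is at most a constant times the integral of $y^\kappa$ over $B(a,r+1)$. In that ball $|x|^2\le2ye^{r+1}$ and $|\ln y|\le r+1$. The integral is therefore at most a constant times
\[
\int_{e^{-r-1}}^{e^{r+1}}y^\kappa(ye^r)^\kappa y^{-d}\,dy=2(r+1)e^{\kappa r}.
\]
This proves~\eqref{eq:schur}. Now normalize $g$ and $h$ to have sum $1$, and apply~\eqref{eq:schur} to both terms on the right of
\[
2\sqrt{g(a)h(b)}\le g(a)\bigl(y(b)/y(a)\bigr)^\kappa+h(b)\bigl(y(a)/y(b)\bigr)^\kappa. \qedhere
\]
\end{proof}

\section{Covering the convex hull}\label{sec:hull}

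Let $K$ be the hyperbolic convex hull of $P$, and let $\CC_P$ be the set of centers within distance $1$ of $K$. The size of $\CC_P$ is not bounded in terms of $n$, but most of its centers lie along a few segments. These segments play the role of the compressed chains of a quadtree.

\begin{lemma}\label{lem:hull}
We have $|\CC_P|=O(1+W)$. Moreover, for every sufficiently small $\eta>0$, there are at most $n$ segments, called \emph{spines}, of total length $O(1+W)$, and a partition of $\CC_P$ into \emph{thick} and \emph{thin} centers, with a spine $\sigma(c)$ assigned to each thin center $c$, such that:
\begin{enumerate}
\item[(a)] there are $O(n\log(1/\eta))$ thick centers;
\item[(b)] if $c$ is thin, then $B(c,20)$ contains no terminal, every point of $K\cap B(c,20)$ is within $O(\eta)$ of $\sigma(c)$, and $\sigma(c)$ contains the part of its line inside $B(c,21)$;
\item[(c)] thin centers within distance $20$ of each other have the same spine.
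\end{enumerate}
\end{lemma}
\begin{proof}
Let $p_0$ be a terminal farthest from some other terminal. Then $P$ lies on one side of a hyperplane through $p_0$. We may therefore choose the half-space model so that $p_0=(0,1)$ and $P$, and with it $K$, lies in the closed Euclidean unit ball about the origin. We will twice use the fact that an open Euclidean ball centered on $\{y=0\}$ misses $K$ if it misses $P$.

Choose nested subsets $N_j\subseteq N_{j+1}$ of $P$, for $j\in\mathbb Z$, with $N_j=\{p_0\}$ for $j<0$. We require that the points of $N_j$ be at Euclidean distance more than $2^{-j}$ from each other, and that every terminal be within Euclidean distance $2^{-j}$ of $N_j$. A \emph{node} of \emph{level} $j\ge0$ is a pair $(v,j)$ with $v\in N_j$ and $y(v)\le2^{1-j}$. Its \emph{position} is the point $(x(v),2^{-j})$.

Given $c\in\CC_P$, take $z\in K\cap B(c,1)$, and let $j\ge0$ satisfy $2^{-j-1}<y(z)\le2^{-j}$. Some terminal is within Euclidean distance $y(z)$ of $\bar z$, for otherwise a slightly larger open ball about $\bar z$ would miss $P$ and contain $z$. Hence some $v\in N_j$ has $|v-\bar z|\le2^{1-j}$. Then $(v,j)$ is a node whose position is at hyperbolic distance $O(1)$ from $c$. We assign $c$ to this node. Each node receives $O(1)$ centers.

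Next we count nodes. Levels $0$ and $1$ have $O(1)$ of them. For $j\ge2$, consider the Euclidean balls of radius $2^{-j-1}$ about the points $v$ for which $(v,j)$ is a node. They are disjoint, they lie below height $3\cdot2^{-j}$, and they do not contain $p_0$. So a hyperbolic minimum spanning tree $T$ has Euclidean length at least $2^{-j-1}$ in each. Writing $ds$ for hyperbolic arc length, the number of nodes of level at least $2$ is at most
\[
\sum_{j\ge2}2^{j+1}\int_{T\cap\{y\le3\cdot2^{-j}\}}y\,ds\le12W .
\]
This proves that $|\CC_P|=O(1+W)$.

The nodes of a terminal $v$, if it has any, have consecutive levels. The spine of $v$ is the vertical segment spanned by their positions, extended at both ends by a sufficiently large constant hyperbolic length. The total length of the spines is at most a constant times the number of nodes.

Call a node $(v,j)$ thin if, with $h=2^{-j}$, we have $y(v)\le\eta h$ and no terminal $q$ satisfies $\eta h<|q-v|<h/\eta$. A center is thin if its node $(v,j)$ is thin, and it is then given the spine of $v$.

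\emph{Proof of (a).} For each $v$, the first condition fails at $O(\log(1/\eta))$ nodes. For the second, put $k=\lceil\log_2(4/\eta)\rceil$ and fix $j$. If the condition fails for $(v,j)$ because of $q$, choose $q'\in N_{j+k}$ with $|q-q'|\le\eta h/4$. Then $q'\ne v$ and $|q'-v|<2h/\eta$. The points of $N_{j-k}$ are more than $4h/\eta$ apart. So if $v\in N_{j-k}$ then $q'\notin N_{j-k}$, and different such $v$ give different $q'$. The condition therefore fails at no more than $2|N_{j+k}\setminus N_{j-k}|$ nodes of level $j$. These numbers sum to at most $4kn$.

\emph{Proof of (b).} Let $c$ be thin, with node $(v,j)$. Every $z\in B(c,20)$ has $y(z)=\Theta(h)$ and $|z-v|=O(h)$. For small $\eta$ this gives $\eta h<|z-v|<h/\eta$, so $z$ is not a terminal.

Suppose that also $z\in K$, and write $x(z)=x(v)+(2\eta h+a)u$ with $|u|=1$ and $a\geq-2\eta h$. Every terminal is at Euclidean distance at most $2\eta h$ or at least $h/(2\eta)$ from $\bar v$. Hence the open ball of radius $\lambda=h/(8\eta)$ centered at $(x(v)+(2\eta h+\lambda)u,\,0)$ misses $P$, and so it misses $z$. That is,
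\[
(\lambda-a)^2+y(z)^2\ge\lambda^2 .
\]
Since $a=O(h)$ is less than $\lambda$, we get $a\le y(z)^2/\lambda=O(\eta h)$. Thus $z$ is at hyperbolic distance $O(\eta)$ from the vertical line through $v$. The extension of the spine ensures that it contains the part of this line inside $B(c,21)$.

\emph{Proof of (c).} If the two centers have nodes $(v,j)$ and $(v',j')$, then $|j-j'|=O(1)$ and $|v-v'|=O(h)$. Thinness forces $|v-v'|\le\eta h$. Both points belong to $N_{\max(j,j')}$, so for small $\eta$ they are equal.
\end{proof}

\section{Constructing light Steiner spanners}\label{sec:spanner}

We now reduce the hyperbolic problem to the Euclidean one.

\begin{theorem}\label{thm:spanner}
Suppose that every finite set in $\RR^d$ has a Steiner $(1+\eps)$-spanner with lightness at most $\Lambda$ and at most $S$ edges per terminal, where $S=\infty$ is allowed. Then every set of $n$ points in $\HH^d$ has a Steiner $(1+O(\eps))$-spanner with lightness $O(\Lambda+\eps^{-d/2})$ and $O(n(S+\eps^{1-d}\log(1/\eps)))$ edges.
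\end{theorem}
\begin{proof}
A pair of terminals is \emph{short} if its distance is less than $20$, and \emph{long} otherwise.

\medskip\noindent\emph{Short pairs.}
For each center $c$, build a Euclidean spanner for $P\cap B(c,21)$ in the Klein chart at $c$. Project its vertices onto the Euclidean ball that represents $B(c,21)$; this fixes the terminals and lengthens no edge. Every short pair lies in one of these balls, and by Lemma~\ref{lem:crofton} it is joined by a path of hyperbolic length at most $1+O(\eps)$ times its distance. By Lemma~\ref{lem:local} the total weight is $O(\Lambda W)$. Each terminal lies in $O(1)$ balls, so there are $O(Sn)$ edges.

From now on we assume that there is a long pair, so $W\ge20$. Put $\delta=\sqrt\eps$, apply Lemma~\ref{lem:hull} with $\eta=\delta$, and fix a maximal $\delta$-separated subset $Y$ of $\HH^d$.

\medskip\noindent\emph{Classes of lines.}
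In the Klein chart at a center $c$, an oriented line is described by its unit direction $u$ and its point $f$ nearest the origin. The point $f$ is also the hyperbolic projection of $c$ onto the line, and $f=z-\langle z,u\rangle u$ for every point $z$ of the line. If the line passes within distance $1$ of $c$, its \emph{class at $c$} is the cell that contains $(u,f)$ in a grid of side $\delta$ in $\RR^{2d}$. These pairs $(u,f)$ form a compact subset of a manifold of dimension $2(d-1)$, so there are $O(\delta^{-2(d-1)})$ classes at $c$.

The projection of a point $c'\in B(c,20)$ onto the line is a smooth function of $(c',u,f)$. By compactness, the class at $c$ determines this projection up to distance $O(\delta)$ once $c'$ is given.

\medskip\noindent\emph{Waypoints and links.}
For a long pair $(p,q)$, divide the segment $pq$ into $m=\lfloor D(p,q)/10\rfloor\ge2$ equal parts. Their length is between $10$ and $15$. For $1\le i<m$, choose a center $c_i\in\CC_P$ within distance $1$ of the $i$th division point, and let $f_i$ be the projection of $c_i$ onto the line $pq$. Then $f_i$ is also within $1$ of the division point. The points $p,f_1,\dots,f_{m-1},q$ appear in this order, with gaps between $8$ and $17$. We say that the pair \emph{uses} the class at $c_i$ of the line from $p$ to $q$.

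If $c_i$ is thick, the \emph{waypoint} $w_i$ is a point of $Y$ nearest to $f_i$. If $c_i$ is thin, $w_i$ is the projection of $c_i$ onto $\sigma(c_i)$. In both cases
\begin{equation}\label{eq:way}
D(w_i,f_i)=O(\delta).
\end{equation}
To see this in the thin case, note that the two points of $pq$ at distance $1$ from $f_i$ are within $O(\delta)$ of the spine, by Lemma~\ref{lem:hull}(b). So in the chart at $c_i$, the coordinates $(u,f)$ of the line $pq$ and of the suitably oriented line of the spine differ by $O(\delta)$. The centers $c_1$ and $c_{m-1}$ are within $16$ of a terminal, so they are thick.

For $1\le i\le m-2$, if at least one of $c_i,c_{i+1}$ is thick, we add the edge $w_iw_{i+1}$ and call it a \emph{link}. If both are thin, then $w_i$ and $w_{i+1}$ lie on the same spine, since $D(c_i,c_{i+1})\le17$. We add all the spines, subdivided at the endpoints of links. The network then contains a path from $w_1$ to $w_{m-1}$ of length at most $\sum_{i=1}^{m-2}D(w_i,w_{i+1})$.

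Each link has length $O(1)$. Given $c_i$ and the class used there, we have $O(1)$ choices for $c_{i+1}$, and then $f_i$ and $f_{i+1}$ are determined up to $O(\delta)$. So each used class accounts for $O(1)$ links. A link arises only when $c_i$ is within $17$ of a thick center. By Lemma~\ref{lem:hull}(a), the links and subdivided spines have $O(n\delta^{-2(d-1)}\log(1/\delta))$ edges in all.

The spines have weight $O(W)$. To bound the weight of the links, we show that on average few classes are used.

\begin{lemma}\label{lem:classes}
The number of used classes, summed over all centers, is $O(\delta^{-d}W)$.
\end{lemma}
\begin{proof}
Let $R=\lceil\ln(1/\delta)\rceil$, so that $1\le\delta e^R<e$. For each $a\in\CC_P$ and each integer $s$ with $1\le s\le R$, we define a family of \emph{$s$-balls of $a$}. For $s<R$, take the balls of radius $\delta e^s<1$ about the points of a maximal $\delta e^s$-separated subset of $P$; those that meet $B(a,1)$ are the $s$-balls of $a$. The only $R$-ball of $a$ is $B(a,1)$. Let $\nu_s(a)$ be the number of $s$-balls of $a$. Then
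\begin{equation}\label{eq:nu}
\sum_a\nu_s(a)=O\bigl(W/(\delta e^s)\bigr).
\end{equation}
For $s<R$ this is the bound on separated subsets of $P$, and for $s=R$ it is Lemma~\ref{lem:hull}.

Suppose that $(p,q)$ uses a class at $c$, and let $f$ be the projection of $c$ onto $pq$. Let $p'$ be the point of the segment $fp$ at distance $\min(R,D(f,p))$ from $f$, and put $s=\lceil D(f,p')\rceil$. Define $q'$ and $t$ in the same way. Choose $a,b\in\CC_P$ within distance $1$ of $p'$ and $q'$ respectively, so that $D(a,b)\le s+t+2$. If $s<R$ then $p'=p$. Hence in all cases $p'$ lies in an $s$-ball of $a$, and likewise $q'$ lies in a $t$-ball of $b$.

Fix $(s,t,a,b)$. The point $f$ is within $1$ of a point of the segment $ab$, and that point is at distance $s+O(1)$ from $a$. So there are $O(1)$ choices for $c$. Fix $c$ too, and work in its chart.

We have $|p'-q'|=\Omega(1)$, because the segment $p'q'$ contains a hyperbolic segment of length $2$ about $f$. The $s$-ball containing $p'$ has Euclidean diameter $O(\delta)$, and $B(b,1)$ has Euclidean diameter $O(e^{-t})$. Once the $s$-ball is chosen, the direction of $q'-p'$ therefore lies in a spherical cap of radius $O(\delta+e^{-t})=O(e^{-t})$. This cap is covered by $O((\delta e^t)^{1-d})$ caps of radius $\delta$. The $s$-ball and the small cap together determine $(u,f)$ up to $O(\delta)$. So the number of classes is $O(\nu_s(a)(\delta e^t)^{1-d})$.

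By symmetry it is also $O(\nu_t(b)(\delta e^s)^{1-d})$. Taking the geometric mean of the two bounds, $(s,t,a,b)$ accounts for
\[
O\Bigl(\delta^{1-d}e^{-(d-1)(s+t)/2}\sqrt{\nu_s(a)\nu_t(b)}\Bigr)
\]
used classes. We sum over $a$ and $b$ using Lemma~\ref{lem:pairs} with $r=s+t+2$. The exponential factors cancel, and the total number of used classes is at most a constant times
\begin{equation}\label{eq:total}
\delta^{1-d}\sum_{s,t=1}^R(s+t)\Bigl(\sum_a\nu_s(a)\sum_b\nu_t(b)\Bigr)^{1/2}.
\end{equation}
By~\eqref{eq:nu}, this is at most a constant times $\delta^{-d}W\sum_{s,t}(s+t)e^{-(s+t)/2}=O(\delta^{-d}W)$.
\end{proof}

It remains to connect the terminals to their first and last waypoints. Direct edges would be too heavy, so nearby terminals share a tree whose paths move steadily toward the waypoint.

\begin{lemma}\label{lem:funnel}
By adding $O(n\delta^{1-d}\log(1/\delta))$ edges of total weight $O(\delta^{-d}W)$, we can ensure that for every long pair $(p,q)$ there is a path from $p$ to $w_1$ of length at most $D(p,w_1)+O(\eps)$, and a path from $q$ to $w_{m-1}$ of length at most $D(q,w_{m-1})+O(\eps)$.
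\end{lemma}
\begin{proof}
Let $J=\lceil\log_2(1/\delta)\rceil$. For $0\le k\le J$, put $r_k=2^{-k}\delta$ and $\ell_k=2^{-3k/2}$. Then $r_J\le\eps$ and $r_k/\ell_k\le\sqrt{2\delta}$. Let $M_k$ be a maximal $r_k$-separated subset of $P$, and regard these sets as the levels of a forest. The parent of a point of $M_{k+1}$ is a nearest point of $M_k$, and the parent of a terminal is a nearest point of $M_J$. The descendants of a point of $M_0$ form a \emph{cluster}, which has radius at most $2\delta$.

For each long pair $(p,q)$, call $w_1$ an \emph{exit} of the cluster of $p$, and $w_{m-1}$ an exit of the cluster of $q$. An exit is at distance between $7$ and $18$ from each point of its cluster.

A cluster has $O(\delta^{1-d})$ exits. Indeed, an exit is a point of $Y$ nearest to the projection of a center onto a line through the cluster, and there are $O(1)$ choices for that center. In its chart the cluster has diameter $O(\delta)$. Specifying the direction of the line to within $\delta$ thus determines the projection up to $O(\delta)$.

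Fix a cluster and one of its exits $w$. For each $v\in M_k$ in the cluster, let the \emph{port} $o_k(v)$ be the point at distance $\ell_k$ from $v$ on the segment $vw$. We add the following edges:
\begin{itemize}
\item from $v$ to $o_J(v)$, for $v\in M_J$;
\item from $o_{k+1}(v')$ to $o_k(v)$, where $v\in M_k$ is the parent of $v'\in M_{k+1}$;
\item from $o_0(v)$ to $w$, for $v\in M_0$.
\end{itemize}
Let $\varphi(z)=D(z,w)$. An edge of the first or third kind decreases $\varphi$ by exactly its length. An edge of the second kind decreases $\varphi$ by
\[
\Delta=\varphi(v')-\varphi(v)+\ell_k-\ell_{k+1}\in[\ell_k/2,\,2\ell_k].
\]
Let $\theta$ be the angle $vwv'$. The law of cosines gives
\[
\cosh D(v,v')=\cosh(\varphi(v)-\varphi(v'))+\sinh\varphi(v)\sinh\varphi(v')(1-\cos\theta),
\]
so the last term is $O(r_k^2)$. The two ports subtend the same angle and are closer to $w$. Hence the length $L$ of the edge satisfies $\cosh L\le\cosh\Delta+O(r_k^2)$, and
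\[
L\le\Delta+O(r_k^2/\ell_k)=\Delta+O(2^{-k/2}\eps).
\]
In particular $L=O(\ell_k)$.

A terminal $p$ of the cluster reaches its parent $v\in M_J$ by a path of length $O(\eps)$ in the network for short pairs. From there it follows the ports to $w$. Summing over $k$, the whole path has length at most $\varphi(v)+O(\eps)\le D(p,w)+O(\eps)$.

Over all clusters and exits, we have added $O(\delta^{1-d}\sum_k|M_k|)$ edges, and their weight is
\begin{equation}\label{eq:funnel}
O\Bigl(\delta^{1-d}\sum_{k=0}^J2^{-3k/2}|M_k|\Bigr).
\end{equation}
The lemma follows from $|M_k|\le n$ and $|M_k|=O(2^kW/\delta)$.
\end{proof}

Now let $(p,q)$ be a long pair, and put $w_0=p$ and $w_m=q$. We concatenate the path from $p$ to $w_1$, the path along links and spines, and the path from $w_{m-1}$ to $q$. By~\eqref{eq:way} and Lemma~\ref{lem:snap}, the length is at most
\[
\sum_{i=1}^mD(w_{i-1},w_i)+O(\eps)\le D(p,q)+O(m\eps)=(1+O(\eps))D(p,q).
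\]
The network has weight $O((\Lambda+\delta^{-d})W)$ and the stated number of edges. This proves Theorem~\ref{thm:spanner}.
\end{proof}

Let $\Lambda_E(\eps)$ be the supremum, over finite subsets of $\RR^d$, of the infimum lightness of a Steiner $(1+\eps)$-spanner. Define $\Lambda_H(\eps)$ in the same way for $\HH^d$.

\begin{corollary}\label{cor:equal}
There is a constant $C$, depending only on $d$, such that
\[
\tfrac12\Lambda_E(2\eps)\le\Lambda_H(\eps)\le C\Lambda_E(\eps/C).
\]
In particular, $\Lambda_H(\eps)=\Theta(1/\eps)$ for $d=2$. For $d\ge3$ it is $\Omega(\eps^{-d/2})$ and $\tilde O(\eps^{-(d+1)/2})$.
\end{corollary}
\begin{proof}
The upper bound follows from Theorem~\ref{thm:spanner}, since $\Lambda_E(\eps)=\Omega(\eps^{-d/2})$~\cite{BT}.

For the lower bound, shrink a Euclidean point set until it fits in a ball $B(c,r)$ of a Klein chart, where $\cosh^2r\le1+\eps/4$. Take a hyperbolic Steiner $(1+\eps)$-spanner and project its vertices onto $B(c,r)$. The result is a Euclidean Steiner $(1+2\eps)$-spanner of at most twice the lightness.

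The explicit bounds come from~\cite{BT,LS21}.
\end{proof}

Applying Theorem~\ref{thm:spanner} to the greedy spanner~\cite{LS19} gives a network that is both light and of linear size.

\begin{corollary}
Every set of $n$ points in $\HH^d$ has a Steiner $(1+\eps)$-spanner with lightness $O(\eps^{-d}\log(1/\eps))$ and $O(n\eps^{1-d}\log(1/\eps))$ edges.
\end{corollary}

\section{Spanning terminals that are far apart}\label{sec:separated}

The lower bound in Corollary~\ref{cor:equal} uses terminals that are very close together. In $\RR^d$, excluding close pairs makes no difference, because we can rescale. In $\HH^d$ it changes the exponent.

\begin{theorem}\label{thm:separated}
Every finite $1$-separated set in $\HH^d$ has a Steiner $(1+\eps)$-spanner of lightness $O(\eps^{-(d-1)/2}\log^3(1/\eps))$. There are $1$-separated sets for which every Steiner $(1+\eps)$-spanner has lightness $\Omega((\eps\log(1/\eps))^{-(d-1)/2})$.
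\end{theorem}
\begin{proof}
For the upper bound we repeat the construction of Theorem~\ref{thm:spanner}. Now $n=O(W)$ and there are only $O(n)$ short pairs, so we join them by direct edges. For all $s$ we have $\sum_a\nu_s(a)=O(W)$, so~\eqref{eq:total} is $O(\delta^{1-d}R^3W)$. Since $|M_k|\le n$, the weight in~\eqref{eq:funnel} is $O(\delta^{1-d}W)$. Dividing $\eps$ by a constant gives the claim.

For the lower bound, let $L=\lfloor(\eps\ln(1/\eps))^{-1/2}\rfloor$. In the half-space model, take
\[
P=\{(2k,1):k\in\{1,\dots,L\}^{d-1}\}.
\]
Neighboring grid points are at distance between $1$ and $2$, so $P$ is $1$-separated and $W=O(L^{d-1})$. Call an ordered pair $(p,q)$ \emph{wide} if $|p-q|\ge L$. There are $\Omega(L^{2(d-1)})$ wide pairs. Each has $D(p,q)=\Theta(\log L)$, so a spanner joins it by a simple path $\pi$ of excess at most $\alpha=\eps D(p,q)=O(L^{-2})$.

Let $\varphi(z)=D(p,z)$, and let $\theta(z)$ be the angle between $\pi$ and the gradient of $\varphi$ at $z$. The excess of $\pi$ is the integral of $1-\cos\theta$ along $\pi$. Call a point $z$ of $\pi$ \emph{good} if
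\[
|\varphi(z)-D(p,q)/2|\le1\qquad\text{and}\qquad1-\cos\theta(z)\le\alpha .
\]
The first condition holds on a part of $\pi$ of length at least $2$, and the second fails on a part of length at most $1$. So the good points have total length at least $1$.

Let a good point $z$ be at distance $h$ from the line $pq$, and let $f$ be its projection. From $\cosh D(p,z)=\cosh h\,\cosh D(p,f)$ we get $D(p,z)\ge D(p,f)+\ln\cosh h$, and similarly for $q$. Adding these inequalities gives $2\ln\cosh h\le\alpha$, so $h=O(1/L)$. Thus $z$ is within $O(1/L)$ of the point of the segment $pq$ at distance $\varphi(z)$ from $p$. As $\theta(z)=O(1/L)$ too, the unit tangent vector of $\pi$ at $z$ is within $O(1/L)$ of a unit tangent vector of $pq$ based within distance $1$ of the midpoint of $pq$.

Scale the model by $1/L$, which is a hyperbolic isometry. The line $pq$ becomes a semicircle of radius $\Theta(1)$, centered within $O(1)$ of the origin, whose top is the midpoint of $pq$. So these tangent vectors lie in a fixed compact set of non-vertical vectors. Near that set, the two endpoints on $\{y=0\}$ of the line generated by a vector are Lipschitz functions of the vector.

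Now undo the scaling. The line supporting the edge of $\pi$ at $z$ has its endpoints within Euclidean distance $O(1)$ of those of the line $pq$, and hence within $O(1)$ of $\bar p$ and $\bar q$. It follows that each edge of the spanner contains good points for only $O(1)$ wide pairs. The spanner therefore has weight $\Omega(L^{2(d-1)})$ and lightness $\Omega(L^{d-1})$.
\end{proof}

\section{Constructing light banyans}\label{sec:banyan}

A shortest tree, unlike a shortest path, depends on angles, and the Klein chart does not preserve angles away from its origin. For banyans we therefore use much smaller charts, and cut each tree into pieces that fit inside them.

\begin{theorem}\label{thm:banyan}
Suppose that every finite set in $\RR^d$ has a $(1+\eps)$-banyan with lightness at most $\Lambda$ and at most $S$ edges per terminal. Then every set of $n$ points in $\HH^d$ has a $(1+O(\eps))$-banyan with lightness $O(\Lambda\eps^{-2d})$ and $O(nS\eps^{-2d}\log(1/\eps))$ edges.
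\end{theorem}
\begin{proof}
On a ball of radius $5\eps$, the Klein chart at its center distorts lengths by a factor $1+O(\eps^2)$. A finite subset of such a ball thus has a hyperbolic $(1+O(\eps))$-banyan with lightness $O(\Lambda)$ and at most $S$ edges per terminal: build a Euclidean banyan and project its vertices onto the ball. This settles the case $W\le\eps$, so assume $W>\eps$.

Apply Lemma~\ref{lem:hull} with $\eta=\eps^2$, and place \emph{marks} at spacing $\eta$ along each spine. Let $Y$ consist of:
\begin{itemize}
\item a maximal $\eta$-separated subset of $B(c,1)$, for each thick center $c$;
\item the marks on $\sigma(c)\cap B(c,2)$, for each thin center $c$ within distance $3$ of a thick center.
\end{itemize}
Then $|Y|$ is $O(\eps^{-2d})$ times the number of thick centers. That number is $O(n\log(1/\eps))$, and it is also $O(1+W)=O(W/\eps)$.

Our network consists of the spines, subdivided at the marks in $Y$, together with a \emph{local banyan} for $(P\cup Y)\cap B(c',5\eps)$ for each point $c'$ of a maximal $\eps$-separated subset of $\HH^d$. Every point lies in $O(1)$ of these balls, which gives the bound on the number of edges. By Lemma~\ref{lem:local}, and since each ball has diameter at most $10\eps$, the minimum spanning trees of the local sets have total weight $O(W+\eps|Y|)=O(\eps^{-2d}W)$. The spines have weight $O(W/\eps)$. This gives the bound on the lightness.

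Let $X\subseteq P$ have at least two points, and let $T$ be any tree connecting $X$, of weight $\omega$. We must connect $X$ inside the network with weight $(1+O(\eps))\omega$. By projecting the vertices of $T$ onto $K$, we may assume that $T\subseteq K$.

Root $T$ anywhere. While the remaining tree is longer than $3\eps$, take a lowest point $z$ that has length at least $\eps$ below it. Each branch hanging from $z$ has length at most $\eps$, so some of these branches have total length between $\eps$ and $2\eps$. Detach them as a \emph{piece}, and call $z$ a \emph{cut point}. What remains at the end is the last piece. Every piece has length at most $3\eps$, and there are at most $\omega/\eps$ cuts. For each cut, we regard $z$ as gluing the detached piece to one later piece that contains $z$. These gluings connect all the pieces.

For each cut point $z$, choose a center $c(z)\in\CC_P$ within distance $1$. If $c(z)$ is thick, let $z'$ be a nearest point of $Y$. If it is thin, let $z'$ be a nearest mark on $\sigma(c(z))$. In both cases $D(z,z')=O(\eta)$. Extend the two pieces glued at $z$ by the segment $zz'$. Altogether this adds length $O(\eta\omega/\eps)=O(\eps\omega)$.

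We now replace each extended piece by a connected part of the network that contains its points of $X$ and its points $z'$. There are two cases.

Suppose first that the piece contains a point of $X$, or a cut point whose center is thick. A center within distance $1$ of a terminal is thick, so the piece lies within distance $2$ of a thick center. Therefore all of its points $z'$ belong to $Y$. The extended piece lies in one of the balls $B(c',5\eps)$, and the local banyan supplies a replacement that is at most $1+O(\eps)$ times as long.

Otherwise, the piece contains no point of $X$, and its cut points have thin centers within distance $3$ of each other. By Lemma~\ref{lem:hull}(c), its points $z'$ lie on one spine. We replace the piece by the interval of that spine between the two extreme points $z'$. This interval is no longer than the extended piece.

The replacements form a connected subset of the network that contains $X$ and has length at most $(1+O(\eps))\omega$. It may include partial edges of spines, but these are dead ends and can be deleted.
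\end{proof}

With the Euclidean banyans of Rao and Smith~\cite{RS}, we obtain:

\begin{corollary}
Every set of $n$ points in $\HH^d$ has a $(1+\eps)$-banyan with lightness $\eps^{-O(1)}$ and $\eps^{-O(1)}n$ edges.
\end{corollary}

\section{Conclusions}

Hyperbolic space has light Steiner spanners and light banyans of linear size in every fixed dimension. For spanners, the optimal lightness is already determined by the Euclidean problem, and it decreases when the terminals are far apart.

Several questions remain:
\begin{itemize}
\item Can our networks be built in near-linear time? Can they be used to remove the extra logarithmic factors from the approximation schemes of~\cite{KOSW}?
\item What is the best exponent of $1/\eps$ in the lightness of a banyan? We made no attempt to optimize the exponent in Theorem~\ref{thm:banyan}.
\item What is the correct power of $\log(1/\eps)$ in Theorem~\ref{thm:separated}?
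\item Do light Steiner spanners exist in $\HH^2\times\HH^2$? That space contains flat planes, so the covering bound of Lemma~\ref{lem:hull} fails there.
\end{itemize}

\end{document}
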